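\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

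\title[Splitting crepant resolutions for order and flow polytopes]
{A combinatorial criterion for order polytopes and flow polytopes to have
splitting non-commutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flow polytopes, order polytopes, Hibi rings, non-commutative crepant
resolutions, dismantlable lattices, butterfly minors}
\subjclass[2020]{Primary 52B20; Secondary 14A22, 14M25, 13C14, 06A07, 05C83.}

\begin{document}

\begin{abstract}
The Ehrhart rings of order polytopes, called Hibi rings, are a standard testing
ground for the existence of non-commutative crepant resolutions (NCCRs).
Splitting NCCRs, which are built from modules of rank one, have been found for
special families of Gorenstein Hibi rings.
We show that they do not exist in general, and we determine the obstruction up to
subdivision: all graded subdivisions of a bounded poset have Hibi rings with a
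splitting NCCR if and only if the poset is a dismantlable lattice.
The Hibi ring of the free distributive lattice on three generators already has no
splitting NCCR.
In contrast, the Ehrhart ring of every Gorenstein flow polytope has one.
More generally, all Eulerian thickenings of a strongly connected digraph have
toric quiver rings with a splitting NCCR if and only if the digraph avoids an
explicit list of butterfly minors.
\end{abstract}

\maketitle

\section{Introduction}
All posets and digraphs below are finite, and we work over $\CC$.
We abbreviate ``directed acyclic graph'' to DAG and ``maximal Cohen--Macaulay''
to MCM.

Order polytopes \cite{St} and flow polytopes overlap in the planar case.
The flow polytope of an $st$-planar DAG is unimodularly equivalent to an order
polytope by a theorem of M\'esz\'aros--Morales--Striker \cite{MMS}.
Higashitani--Ohsugi \cite{HO} proved that, once idle edges are contracted, no
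other flow polytope is.
A property shared by the two families in the planar case may therefore extend to
one of them and fail for the other.
We show that this happens for a basic homological property of their Ehrhart
rings, and we find where it stops holding on each side.

Let $R$ be a normal Gorenstein domain.
Following Van den Bergh \cite{VdB}, an NCCR of $R$ is an algebra $\End_R(M)$,
with $M\neq0$ reflexive, that has finite global dimension and is MCM over $R$.
It is \emph{splitting} if $M$ is a direct sum of modules of rank one.
Whether every Gorenstein toric ring has an NCCR is a well-known problem.
Splitting NCCRs exist in dimension three \cite{Br,IU} and for quasi-symmetric
torus actions \cite{SV1}, but \cite{SV1} also contains a four-dimensional toric
ring without one.
For Gorenstein Hibi rings, they were constructed for Segre products of polynomial
rings by Higashitani--Nakajima \cite{HN}, and for class group $\ZZ^2$ by Nakajima
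\cite{Na}.
To our knowledge, it was not known whether every Gorenstein Hibi ring has one.

The goal of this paper is to answer this question and to describe the
obstruction.
For a poset $P$, let $\widehat P$ be obtained by adjoining a new minimum $\hat0$
and a new maximum $\hat1$.
The Ehrhart ring $R(\widehat P)$ of the order polytope $\Oc(P)$ is Gorenstein
exactly when $\widehat P$ is graded \cite{Hi}.
A \emph{subdivision} of $\widehat P$ replaces cover relations by chains; every
$\widehat P$ has graded subdivisions.
A lattice is \emph{dismantlable} if it can be reduced to a point by repeatedly
deleting an element with at most one upper cover and at most one lower cover.
For $n\ge3$, the \emph{crown} $C_n$ is the poset on $2n$ elements whose only
relations are
\[x_1<y_1>x_2<y_2>\cdots>x_n<y_n>x_1.\]

Our first main result is the following.

\begin{thm}\label{thm:main1}
For a poset $P$, the following are equivalent:
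\begin{enumerate}[label={\rm(\roman*)}]
\item $\widehat P$ is a lattice containing no crown as an induced subposet;
\item $\widehat P$ is a dismantlable lattice;
\item $R(Q)$ has a splitting NCCR for every graded subdivision $Q$ of
$\widehat P$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (ii) is a theorem of Ajtai \cite{Aj} and Kelly--Rival
\cite{KR}.
We prove (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i).
Planar lattices are dismantlable \cite{BFR}, so every Gorenstein Hibi ring with
$\widehat P$ planar has a splitting NCCR, whatever the rank of its class group.
The families of \cite{HN,Na} also satisfy (i).
The harder implication is (iii) $\Rightarrow$ (i).
We lengthen all edges of one cut of the Hasse diagram, and show that the rank one
modules can then supply asymptotically at most three quarters of the summands
that an NCCR needs (Proposition~\ref{prop:necklace}).

\begin{example}\label{ex:crown}
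For the crowns themselves, no subdivision is needed.
A splitting NCCR of $R(\widehat{C_n})$ would have $(4^n-1)/3$ distinct summands,
while at most $\binom{2n}{n}$ are available; see Appendix~\ref{sec:app}.
For $n=3$ these numbers are $21$ and $20$.
In this case the ring has dimension seven and is the Hibi ring of the free
distributive lattice on three generators.
The Hasse diagram of $\widehat{C_n}$ is a planar graph, but it is not
$st$-planar.
\end{example}

We turn to flows.
For a digraph $G$, the \emph{toric quiver ring} $R(G)$ is the semigroup ring of
the nonnegative integer circulations on $G$.
The Ehrhart ring of the flow polytope of a DAG is the toric quiver ring of the
digraph obtained by identifying the source with the sink.
Let $D$ be a strongly connected digraph without loops or parallel edges.
An \emph{Eulerian thickening} of $D$ is obtained by giving the edges positive
multiplicities such that
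\begin{itemize}
\item every vertex has equal indegree and outdegree, and
\item at least two edges leave every nonempty proper set of vertices.
\end{itemize}
The second condition says that the inequalities $x_e\ge0$ define distinct facets.
The first one then says that the ring is Gorenstein.

Recall that butterfly minors are formed by deleting edges and vertices, and by
contracting edges that are the only edge out of their tail or the only edge into
their head.
A \emph{bicycle} is a cycle of length at least three with each edge replaced by
two opposite edges.
Let $A_4$ be the digraph on $\ZZ/4\ZZ$ with edges $i\to i+1$ and $i\to i+2$.
Our second main result reads as follows.

\begin{thm}\label{thm:main2}
For a strongly connected digraph $D$ with at least two vertices and without loops
or parallel edges, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $D$ has neither a bicycle nor $A_4$ as a butterfly minor;
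\item there is a tree on the vertex set of $D$ in which the vertices of every
directed cycle of $D$ span a subtree;
\item $R(G)$ has a splitting NCCR for every Eulerian thickening $G$ of $D$.
\end{enumerate}
\end{thm}

The tree in (ii) need not be a subgraph of $D$.
The equivalence of (i) and (ii) is due to Wiederrecht \cite{Wi}, who shows that
both describe the digraphs of directed treewidth one.
We prove the equivalence of (ii) and (iii).
For flow polytopes the tree is a star, and the resolution is explicit.

\begin{cor}\label{cor:flow}
Let $G$ be a DAG with a unique source, a unique sink and no idle edges.
If $\Fc(G)$ is Gorenstein, then its Ehrhart ring has a splitting NCCR with
$\prod_v\operatorname{outdeg}(v)$ summands, where $v$ runs over the internal
vertices.
\end{cor}

Contracting idle edges does not change $\Fc(G)$, so this covers all Gorenstein
flow polytopes.
For instance, the DAGs $\Dc_n$ of \cite{HO} are obtained from the Hasse diagram of
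$\widehat{C_n}$ by doubling the edges at $\hat0$ and $\hat1$.
Their flow polytopes have splitting NCCRs, while the order polytopes of the crowns
do not.

Both theorems concern whole families of rings.
We do not classify the individual rings with a splitting NCCR, and we do not
decide whether the rings excluded here have a non-splitting one; see
Remark~\ref{rmk:limits}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} sets up a common framework for the two kinds of rings.
Section~\ref{sec:tilting} relates splitting NCCRs to tilting bundles.
Section~\ref{sec:existence} contains the construction, and
Section~\ref{sec:obstruction} the obstruction.
Theorems~\ref{thm:main1} and \ref{thm:main2} are deduced in
Sections~\ref{sec:proof1} and \ref{sec:proof2}.
Appendix~\ref{sec:app} treats the crowns directly.

\bigskip
\section{Preliminaries}\label{sec:prelim}

We use \cite{BH,CLS} as references for semigroup rings and toric varieties.

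\subsection{Admissible lattices}
Let $E$ be a finite set, and write $\one_S$ for the characteristic vector of
$S\subset E$.
We call a sublattice $L\subset\ZZ^E$ \emph{admissible} if
\begin{itemize}
\item $L$ is the integer kernel of a totally unimodular matrix;
\item $\one_E\in L$;
\item for each $e\in E$, some nonnegative vector of $L$ has support
$E\setminus\{e\}$.
\end{itemize}
Put $R_L=\CC[x^f:f\in L\cap\ZZ_{\ge0}^E]$.
A \emph{face} of $L$ is the support $F$ of a nonnegative vector of $L$.
Faces correspond to the faces of the cone $L_\RR\cap\RR_{\ge0}^E$, and $\dim F$
denotes the dimension of the corresponding face.
The facets are the sets $E\setminus\{e\}$.
A \emph{positive circuit} is a nonempty set $\gamma\subset E$ with
$L\cap\ZZ^\gamma=\ZZ\one_\gamma$.

The ring $R_L$ is normal and Gorenstein, with class group $\Cl(L)=\ZZ^E/L$.
We write $\chi_e$ for the class of $\one_{\{e\}}$.
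The reflexive modules of rank one are
\[M_c=\operatorname{span}\{x^f:f\in c,\ f\ge0\}\qquad(c\in\Cl(L)),\]
and $\Hom(M_c,M_{c'})=M_{c'-c}$.

\subsection{Order polytopes and flow polytopes}
We need three examples.
\begin{itemize}
\item Let $Q$ be a graded bounded poset and $E$ its set of cover relations.
Let $L(Q)$ consist of the vectors $(\varphi(q)-\varphi(p))_{p\lessdot q}$ for
$\varphi\colon Q\to\ZZ$.
This lattice is admissible, by the description of the facets of order polytopes
\cite{St}, and $R_{L(Q)}=R(Q)$.
\item Let $G=(V,E)$ be an Eulerian thickening.
Let $\partial f(v)$ be the outflow minus the inflow of $f\in\ZZ^E$ at $v$.
Then $L(G)=\ker\partial$ is admissible and $R_{L(G)}=R(G)$.
For any vertex $r$, the map $\partial$ identifies the class group with
$\ZZ^{V\setminus\{r\}}$.
\item Let $G$ be as in Corollary~\ref{cor:flow}, and let $L$ consist of the
vectors $f$ with $\partial f(v)=0$ at all internal vertices.
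The edges give distinct facets \cite[Section~2]{HO}, so the Gorenstein property
means $\one_E\in L$.
Thus $L$ is admissible, and $R_L$ is the Ehrhart ring of $\Fc(G)$.
\end{itemize}

\subsection{Windows and localization}
We call a finite nonempty set $W\subset\Cl(L)$ a \emph{window} if
$\Lambda_W=\End(\bigoplus_{c\in W}M_c)$ is an NCCR.
Repeating a summand does not change the Morita class, so $R_L$ has a splitting
NCCR exactly when $L$ has a window.
Translates of windows are windows.
If $W$ is a window, then $M_{c-c'}$ is MCM for all $c,c'\in W$.

For a face $F\neq E$, let $L_F$ be the projection of $L$ to $\ZZ^{E\setminus F}$.
It is again admissible.

\begin{lem}\label{lem:local}
The image of a window of $L$ under $\Cl(L)\to\Cl(L_F)$ is a window of $L_F$.
\end{lem}
\begin{proof}
Invert a monomial with support $F$.
Then $R_L$ becomes a Laurent polynomial ring over $R_{L_F}$, and $M_c$ becomes the
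extension of the module attached to the image of $c$.
Finite global dimension and the MCM property pass to localizations, and they
descend from Laurent polynomial extensions.
\end{proof}

\subsection{Toric resolutions}
Let $\sigma$ be the cone generated by the coordinate functionals $u_e\in L^*$.
Its faces are the cones $\tau_F=\cone(u_e:e\notin F)$ for faces $F$ of $L$.
Call $\theta\in\Cl(L)_\RR$ \emph{generic} if it lies in no cone of positive
codimension generated by some of the $\chi_e$.
For such $\theta$, put
\[U_\theta=\{x\in\CC^E:\theta\in\cone(\chi_e:x_e\ne0)\},\qquad
X_\theta=U_\theta/\Hom(\Cl(L),\CC^*).\]
We recall the following facts from \cite[Chapters~5, 14 and 15]{CLS}.
\begin{itemize}
\item The fan $\Sigma_\theta$ of $X_\theta$ is a regular triangulation of
$\sigma$, and every regular triangulation with rays $u_e$ arises in this way.
Its maximal cones are $\cone(u_e:e\notin B)$, where $(\chi_e)_{e\in B}$ is a basis
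whose cone contains $\theta$.
\item By total unimodularity, $X_\theta$ is smooth.
The number of maximal cones is the normalized volume of the convex hull of the
$u_e$.
We denote it by $\vol(L)$.
\item The map $\pi\colon X_\theta\to\Spec R_L$ is projective and birational, and it
contracts no divisor.
The canonical bundle of $X_\theta$ is trivial, since $\sum_e\chi_e=0$.
\item The complement of $U_\theta$ has codimension at least two.
Each $c\in\Cl(L)$ gives a line bundle $\Lc_c$ with $H^0(X_\theta,\Lc_c)=M_c$ and
\begin{equation}\label{eq:cox}
H^i(X_\theta,\Lc_c)=\bigoplus_{f\in c}H^i(U_\theta,\Oc)_f .
\end{equation}
These line bundles generate $D^b(X_\theta)$ as a thick subcategory.
\end{itemize}
We call $\theta$ \emph{pulling} if, for every face $F\ne E$, some $u_e$ with
$e\notin F$ lies in all maximal cones of the triangulation induced on $\tau_F$.
Such $\theta$ exist, because pulling triangulations are regular
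\cite[Section~4.3]{DRS}.

\bigskip
\section{Windows and tilting bundles}\label{sec:tilting}

Put $\Ec_W=\bigoplus_{c\in W}\Lc_c$, so that $\End(\Ec_W)=\Lambda_W$.
This bundle is \emph{tilting} if it has no higher self-extensions and generates
$D^b(X_\theta)$.
The arguments of this section are of a known kind: compare
\cite[Appendix~A]{SV2} for the relation between summands and volume, and
\cite{IW} for tilting bundles on crepant resolutions.
We give proofs because we need the statements for every pulling $\theta$.

\begin{lem}\label{lem:acyclic}
If $\theta$ is pulling and $M_c$ is MCM, then $H^i(X_\theta,\Lc_c)=0$ for all
$i>0$.
\end{lem}
\begin{proof}
Suppose otherwise.
Choose a minimal face $\tau=\tau_F$ of $\sigma$ such that some $R^i\pi_*\Lc_c$
with $i>0$ is nonzero on the affine open set of $\tau$.
Restrict everything to this open set and to its preimage $X$.
Let $\mathfrak p$ be the ideal of the closed orbit, let $h=\dim\tau$ be its
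height, and let $Z\subset X$ be the preimage of that orbit.
The modules $N_i=H^i(X,\Lc_c)$ with $i>0$ are $\mathfrak p$-power torsion, by
minimality.
We have $h\ge2$.
As $\pi$ contracts no divisor, the fibers over the closed orbit have dimension at
most $h-2$.
Hence $N_i=0$ for $i>h-2$.

Apply local cohomology with support in $\mathfrak p$ to the map
$M_c\to R\Gamma(X,\Lc_c)$ and its cone.
For $i>0$ we obtain exact sequences
\[H^i_Z(X,\Lc_c)\longrightarrow N_i\longrightarrow H^{i+1}_{\mathfrak p}(M_c)\]
of $\ZZ^E$-graded modules.
The last term vanishes for $i\le h-2$, because $M_c$ is MCM.

Let $u_e$ lie in all maximal cones of the triangulation of $\tau$.
The preimage of $X$ in $U_\theta$ is then a product $U'\times\CC$, with coordinate
$x_e$ on the second factor.
By \eqref{eq:cox}, $N_i$ lives in degrees $f$ with $f_e\ge0$.
On the other hand, every cone of the triangulation that meets the relative
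interior of $\tau$ contains $u_e$.
So $x_e$ vanishes on $Z$, and $R\Gamma_Z(\Oc)=R\Gamma_Z(\Oc[x_e^{-1}]/\Oc)[-1]$ on
$U'\times\CC$.
Computing with \v Cech complexes of monomials, we find that $H^i_Z(X,\Lc_c)$ lives
in degrees with $f_e<0$.
The first map above is therefore zero.
Thus all $N_i$ vanish, a contradiction.
\end{proof}

\begin{prop}\label{prop:tilting}
Let $L$ be admissible and let $W\subset\Cl(L)$ be finite and nonempty.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\Ec_W$ is tilting on some $X_\theta$, then $W$ is a window.
\item If $W$ is a window and $\theta$ is pulling, then $\Ec_W$ is tilting on
$X_\theta$.
\item Every window has exactly $\vol(L)$ elements.
\end{enumerate}
\end{prop}
\begin{proof}
Write $R=R_L$, $X=X_\theta$, $\Ec=\Ec_W$ and $\Lambda=\Lambda_W$.
Since the canonical bundle of $X$ is trivial, Grothendieck duality gives
\begin{equation}\label{eq:duality}
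\RHom_X(\Gc,\Gc')\cong\RHom_R(\RHom_X(\Gc',\Gc),R)
\qquad(\Gc,\Gc'\in D^b(X)).
\end{equation}

(a) As $X$ is smooth and projective over $\Spec R$, the tilting bundle gives an
equivalence $D^b(X)\simeq D^b(\operatorname{mod}\Lambda)$, and $\Lambda$ has
finite global dimension \cite[Theorem~7.6]{HV}.
By \eqref{eq:duality}, $\RHom_R(\Lambda,R)$ is concentrated in degree zero.
So $\Lambda$ is MCM.

(b) Higher self-extensions vanish by Lemma~\ref{lem:acyclic}.
Let $\Lc$ be a line bundle.
Since $\Lambda$ has finite global dimension, the complex $\RHom(\Ec,\Lc)$ is
perfect over $\Lambda$.
Hence $\Gc'=\RHom(\Ec,\Lc)\otimes^{\mathbf L}_\Lambda\Ec$ lies in the thick
subcategory generated by $\Ec$.
The cone $\Gc''$ of $\Gc'\to\Lc$ satisfies $\RHom(\Ec,\Gc'')=0$.
By \eqref{eq:duality}, also $\RHom(\Gc'',\Ec)=0$, so
$\Lc\cong\Gc'\oplus\Gc''$.
Now $\Lc$ is indecomposable, and $\Gc'\ne0$ because $\Hom(\Ec,\Lc)\ne0$.
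Therefore $\Lc\cong\Gc'$, and $\Ec$ generates.

(c) Take $\theta$ pulling.
By (b) we have $K_0(X)\cong K_0(\Lambda)$.
Giving each $x_e$ degree one makes $\Lambda$ a nonnegatively graded ring with
$\Lambda_0=\CC^W$.
Hence $K_0(\Lambda)\cong\ZZ^W$ by Quillen's theorem \cite[\S6]{Qu}.
A generic one-parameter subgroup in the interior of $\sigma$ gives a filtration of
$X$ by affine cells, one for each maximal cone.
So $K_0(X)$ has rank $\vol(L)$.
\end{proof}

\bigskip
\section{Construction of windows}\label{sec:existence}

The construction is a relative form of the tilting bundles on towers of projective
bundles found in \cite{CM,Cr}.
Suppose that we have decompositions
\[E=E_0\sqcup E_1\sqcup\dots\sqcup E_m,\qquad \Cl(L)=K_1\oplus\dots\oplus K_m .\]
Let $\partial_i\colon\ZZ^E\to K_i$ be the components of the quotient map, and
assume that $\partial_i$ vanishes on $\ZZ^{E_j}$ for $j>i$.
Assume also that, for some generic $\theta$,
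\[U_\theta=\CC^{E_0}\times U_1\times\dots\times U_m,\qquad U_i\subset\CC^{E_i}.\]
For $g\in\ZZ^{E_i}$, let $\Oc(g)$ be the $(\CC^*)^{E_i}$-equivariant line bundle
on $U_i$ whose invariant sections are the functions of degree $g$.

\begin{lem}\label{lem:glue}
Suppose that finite nonempty sets $W_i\subset K_i$ satisfy the following
conditions.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $f\in\ZZ^E$ is nonnegative on $E_0\cup\dots\cup E_{i-1}$ and
$\partial_if\in W_i-W_i$, then $H^j(U_i,\Oc)$ vanishes in degree $f|_{E_i}$ for
all $j>0$.
\item For each $w\in K_i$, every $\Oc(g_0)$ on $U_i$ belongs to the thick
subcategory of the equivariant derived category generated by the $\Oc(g)$ with
$\partial_ig\in w+W_i$.
\end{enumerate}
Then $W=W_1\times\dots\times W_m$ is a window of $L$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:tilting}(a), it suffices to show that $\Ec_W$ is tilting.

Suppose that $H^j(U_\theta,\Oc)_f\ne0$ with $j>0$, where the class of $f$ lies in
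$W-W$.
Take a nonzero K\"unneth component, and let $U_i$ be the first factor that
contributes higher cohomology.
The earlier factors contribute polynomials.
So $f$ is nonnegative on $E_0\cup\dots\cup E_{i-1}$, contradicting (a).

For generation, take $f\in\ZZ^E$.
Pull back (b) to $U_\theta$, and twist by the part of $f$ outside $E_i$.
This shows that the line bundle of $f$ is generated by the line bundles of vectors
$f'$ that agree with $f$ outside $E_i$ and satisfy $\partial_if'\in W_i$.
For such $f'$ we have $\partial_jf'=\partial_jf$ whenever $j<i$.
Applying this for $i=1,\dots,m$ in turn, we see that $\Ec_W$ generates every
$\Lc_c$.
\end{proof}

\begin{prop}\label{prop:box}
Let $L$ be admissible.
Suppose that $E=E_0\sqcup\dots\sqcup E_m$ and that $L$ is the common kernel of the
maps
\[\partial_if=\sum_{e\in E_i}f_e-\sum_{e\in B_i}f_e\qquad(1\le i\le m),\]
where $E_i\neq\emptyset$ and $B_i\subset E_0\cup\dots\cup E_{i-1}$.
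Then $\prod_{i=1}^m\{0,1,\dots,|E_i|-1\}\subset\ZZ^m=\Cl(L)$ is a window.
\end{prop}
\begin{proof}
Take $\theta=(1,\dots,1)$.
Solving the equations $\partial_if=1$ successively, we see that they have a
nonnegative solution supported in $S$ if and only if $S$ meets each of
$E_1,\dots,E_m$.
So $\theta$ is generic, and $U_\theta$ is a product as above with
$U_i=\CC^{E_i}\setminus\{0\}$.

Higher cohomology of $U_i$ occurs only in degrees whose entries are all negative.
If $f|_{E_i}$ is such a degree and $f\ge0$ on $B_i$, then
$\partial_if\le-|E_i|$.
This gives Lemma~\ref{lem:glue}(a).
The Koszul complex on the coordinates is exact on $U_i$.
It shows that the $\Oc(g)$ with total degree in any $|E_i|$ consecutive integers
generate all the others.
This gives (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
List the internal vertices as $v_1,\dots,v_m$ so that all edges go forward.
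Let $E_0$ be the set of edges leaving the source, and put
$E_i=\operatorname{out}(v_i)$ and $B_i=\operatorname{in}(v_i)$.
Now apply Proposition~\ref{prop:box}.
\end{proof}

\bigskip
\section{An obstruction to windows}\label{sec:obstruction}

Let $\gamma$ be a positive circuit of an admissible lattice $L$, and let $N\ge1$.
Put $E^N=E\sqcup(\gamma\times\{1,\dots,N\})$.
We call the new coordinates \emph{heavy}, and we call
$\{e\}\times\{1,\dots,N\}$ the \emph{bundle} of $e$.
Let $\ZZ^{E^N}\to\ZZ^E$ be the map that adds the coordinates of each bundle to the
coordinate of its element, and let $L^N$ be the preimage of $L$.
Then $L^N$ is admissible and $\Cl(L^N)=\Cl(L)$.
For a digraph, this operation adds $N$ copies of a directed cycle.
For a poset, it inserts $N$ elements into each edge of a directed cut.

We shall compare an upper bound for the size of a window with
Proposition~\ref{prop:tilting}(c).
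Counting line bundles against the rank of $K_0$ is also the strategy of Efimov's
counterexamples to King's conjecture \cite{Ef}.

\begin{lem}\label{lem:volume}
If $\gamma\ne E$, then $\vol(L^N)\ge\vol(L_\gamma)\,(N+1)^{|\gamma|-1}$.
\end{lem}
\begin{proof}
Fix a generic $\theta$.
Its image in $\Cl(L_\gamma)_\RR$ is generic too.
There are $\vol(L_\gamma)$ sets $B'\subset E\setminus\gamma$ that give a basis of
$\Cl(L_\gamma)$ whose cone contains this image.
The cones generated by all but one of the $\chi_e$ with $e\in\gamma$ cover the
span of these vectors.
So for each $B'$ there is $e\in\gamma$ such that $B'\cup(\gamma\setminus\{e\})$
gives a basis of $\Cl(L)$ whose cone contains $\theta$.
In $E^N$, each element of $\gamma\setminus\{e\}$ can be chosen in $N+1$ ways.
\end{proof}

The next lemma is the key step.
It holds however the other elements of $E$ are attached to $\gamma$.

\begin{lem}\label{lem:gap}
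There is a constant $C=C(L,\gamma)\geq 0$ with the following property.
Let $k\in\ZZ^\gamma$, and let $\gamma=\gamma^+\sqcup\gamma^-$ with both parts
nonempty and
\[\min_{e\in\gamma^+}k_e-\max_{e\in\gamma^-}k_e\ge N+C .\]
Then the $R_{L^N}$-module attached to the class of $k$ is not MCM.
\end{lem}
\begin{proof}
Let $c$ be the class of $k$, and suppose that $M_c$ is MCM.
The local cohomology of $M_c$ at the graded maximal ideal is computed by a complex
whose $j$th term is the sum of the localizations of $M_c$ at the $j$-dimensional
faces of $L^N$ \cite[Section~6.3]{BH}.
Let $f\in c$, and let $I$ be the set of coordinates where $f$ is negative.
The localization at $F$ has dimension one in degree $f$ if $F\supset I$, and
dimension zero otherwise.
Only the top cohomology can be nonzero, and it also vanishes in degree $f$ when
$I$ lies in a facet.
Hence
\begin{equation}\label{eq:euler}
\sum_{F\supset I}(-1)^{\dim F}=0\qquad\text{if } I\ne E^N .
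\end{equation}

Consider the lattice $L'=L+\ZZ^\gamma\subset\ZZ^E$, which is the projection of
$L^N$ to the old coordinates.
Define its faces in the same way as those of $L$.
For a face $F'$ of $L'$, subtract from $\one_E$ twice a nonnegative vector of $L'$
with support $F'$.
The result $g\in L'$ is negative exactly on $F'$.
Write $g=\ell+k'$ with $\ell\in L$ and $k'\in\ZZ^\gamma$.
Let $C/2$ bound the absolute values of the entries of $k'$, for all of the
finitely many $F'$.

By the hypothesis on $k$, there is an integer $t$ such that
$y=k-k'+t\one_\gamma$ is nonnegative on $\gamma^+$ and at most $-N$ on
$\gamma^-$.
Extend $g$ to $f\in\ZZ^{E^N}$ by distributing $y_e$ over the bundle of $e$, using
nonnegative entries for $e\in\gamma^+$ and negative entries for $e\in\gamma^-$.
Then $f\in c$.
The negative set of $f$ is $F'\cup H^-$, where $H^-$ is the union of the bundles
of $\gamma^-$.

So \eqref{eq:euler} holds for $I=F'\cup H^-$, for every face $F'$ of $L'$.
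Summing with signs gives
\[0=\sum_{F\supset H^-}(-1)^{\dim F}\sum_{F'\subset F\cap E}(-1)^{\dim F'}.\]
The set $F\cap E$ is itself a face of $L'$.
By Euler's relation, the inner sum is $0$ unless $F\cap E=\emptyset$, in which
case it is $1$.
Since $\gamma$ is a positive circuit, the nonempty faces of $L^N$ disjoint from
$E$ are the sets of heavy coordinates that meet every bundle.
Such a face $F$ has dimension $|F|-|\gamma|+1$.
The right-hand side is therefore
\[\pm\prod_{e\in\gamma^+}\ \sum_{\emptyset\ne K\subset\{1,\dots,N\}}(-1)^{|K|}
=\pm1,\]
a contradiction.
\end{proof}

We also need a classical rearrangement bound.

\begin{lem}\label{lem:three}
Let $m\ge3$, and let $S_1,\dots,S_m\subset\ZZ$ each have at most $M$ elements.
Then $\delta_1+\dots+\delta_m=0$ has at most $M^{m-3}(3M^2+1)/4$ solutions with
$\delta_h\in S_h$.
\end{lem}
\begin{proof}
We may assume that all the sets have $M$ elements.
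Fix $\delta_4,\dots,\delta_m$.
The poset $S_1\times S_2$ is a disjoint union of chains of sizes
$1,3,\dots,2M-1$, and $\delta_1+\delta_2$ is strictly increasing along each chain.
So the number of choices for $(\delta_1,\delta_2,\delta_3)$ is at most
$\sum_{i=1}^M\min(2i-1,M)\le(3M^2+1)/4$.
\end{proof}

A \emph{necklace} in $L$ consists of the following data, with $m\ge3$ and indices
taken modulo $m$:
\begin{itemize}
\item a positive circuit $\gamma$, a partition
$\gamma=\gamma_1\sqcup\dots\sqcup\gamma_m$, and elements $a_h\in\gamma_h$;
\item faces $F_1,\dots,F_m$ such that $J_h=\gamma\setminus F_h$ is a positive
circuit of $L_{F_h}$ and
\[\{a_{h-1},a_h\}\subset J_h\subset\gamma_{h-1}\cup\gamma_h .\]
\end{itemize}

\begin{prop}\label{prop:necklace}
If $L$ has a necklace with circuit $\gamma$, then $L^N$ has no window for all
sufficiently large $N$.
\end{prop}
\begin{proof}
Choose an integer $C$ that works in Lemma~\ref{lem:gap} for $(L,\gamma)$ and for
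all the pairs $(L_{F_h},J_h)$.
Put $M=N+C$, and suppose that $W$ is a window of $L^N$.

The set $F_1$ is a nonempty face different from $\gamma$, so $\gamma\ne E$.
The set $\gamma$ together with all heavy coordinates is a face of $L^N$, and the
localization of $L^N$ at this face is $L_\gamma$.
By Lemma~\ref{lem:local} and Proposition~\ref{prop:tilting}(c), the image of $W$
in $\Cl(L_\gamma)$ has $\vol(L_\gamma)$ elements.
Let $W_0$ be a fiber of $W$ over this image.
After a translation, $W_0$ is a subset of $\ZZ^\gamma/\ZZ\one_\gamma$.

Let $k$ be the difference of two elements of $W_0$.
A vector that is constant modulo $M$, but not constant, has a gap of size at least
$M$ between two consecutive values.
Lemma~\ref{lem:gap} therefore gives:
\begin{enumerate}[label={\rm(\arabic*)}]
\item if $k$ is constant modulo $M$, then $k$ is constant.
\end{enumerate}
Next, $F_h$ together with the bundles of $F_h\cap\gamma$ is a face of $L^N$.
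The localization at this face is $(L_{F_h})^N$, formed with respect to $J_h$.
Lemmas~\ref{lem:local} and \ref{lem:gap} give:
\begin{enumerate}[label={\rm(\arabic*)},start=2]
\item if $k|_{J_h}$ is constant modulo $M$, then $k|_{J_h}$ is constant.
\end{enumerate}

Sort the elements $w\in W_0$ according to the residues of $w_e-w_{a_h}$ modulo
$M$, for all $h$ and all $e\in\gamma_h\setminus\{a_h\}$.
There are at most $M^{|\gamma|-m}$ classes.
Fix one of them, and put $\delta_h(w)=w_{a_h}-w_{a_{h-1}}\in\ZZ$.
By (1), an element of the class is determined by $(\delta_1,\dots,\delta_m)$.
If two elements of the class have congruent values of $\delta_h$ modulo $M$, then
their difference is constant modulo $M$ on $\gamma_{h-1}\cup\gamma_h$.
By (2), these two values are equal.
So each $\delta_h$ takes at most $M$ values on the class.
Since $\sum_h\delta_h=0$, Lemma~\ref{lem:three} applies, and we obtain
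\[|W|\le\vol(L_\gamma)\,M^{|\gamma|-3}\,\frac{3M^2+1}{4}.\]
On the other hand, Proposition~\ref{prop:tilting}(c) and Lemma~\ref{lem:volume}
give $|W|\ge\vol(L_\gamma)(N+1)^{|\gamma|-1}$.
The ratio of the upper bound to the lower bound tends to $3/4$ as $N\to\infty$.
This is a contradiction for large $N$.
\end{proof}

\bigskip
\section{Proof of Theorem~\ref{thm:main1}}\label{sec:proof1}

We regard Hasse diagrams as digraphs directed upward.

\begin{proof}[Proof of {\rm(ii)} $\Rightarrow$ {\rm(iii)}]
We claim that the Hasse diagram of a dismantlable lattice can be built from a
directed path $E_0$ from the minimum to the maximum by attaching directed paths
$E_1,\dots,E_m$ in turn, in such a way that
\begin{itemize}
\item the interior vertices of $E_i$ are new, and
\item the initial vertex of $E_i$ is already joined to its terminal vertex by a
directed path $B_i\subset E_0\cup\dots\cup E_{i-1}$.
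\end{itemize}
We argue by induction.
Let $z$ be the first element deleted in a dismantling, and decompose the remaining
lattice.
If $z$ is the minimum or the maximum, extend $E_0$.
Otherwise let $p\lessdot z\lessdot q$.
If $q$ covers $p$ after the deletion of $z$, subdivide that edge.
If not, attach $p\to z\to q$ as a last path.
This proves the claim.

Such a decomposition passes to every subdivision $Q$.
The cycles formed by $E_i$ and $B_i$ are a basis of the cycle lattice.
So $L(Q)$ is the common kernel of the maps $\partial_i$ of
Proposition~\ref{prop:box}.
When $Q$ is graded, that proposition gives a window.
\end{proof}

\begin{proof}[Proof of {\rm(iii)} $\Rightarrow$ {\rm(i)}]
Assume that (i) fails.
Then, for some $n\ge2$, there are antichains $\{x_1,\dots,x_n\}$ and
$\{y_1,\dots,y_n\}$ in $\widehat P$ such that the relations among them are exactly
$x_1<y_1>x_2<\dots<y_n>x_1$, and
\begin{equation}\label{eq:star}
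\text{no element is $\ge$ two of the $x_i$ and $\le$ two of the $y_j$.}
\end{equation}
Indeed, a crown has this property, since two of its $x_i$ lie below at most one
common $y_j$.
If $\widehat P$ is not a lattice, take $n=2$, and let $y_1,y_2$ be distinct
minimal upper bounds of two elements $x_1,x_2$.

Choose a graded subdivision $Q$ of $\widehat P$.
Condition \eqref{eq:star} persists in $Q$: if an element inserted into an edge
$p\lessdot q$ violated it, then so would $p$.
We construct a necklace in $L(Q)$.

Let $I$ be the order ideal of the elements that are $\le$ at least two of the
$y_j$.
It contains every $x_i$ and no $y_j$.
Let $\gamma$ be the set of edges from $I$ to $Q\setminus I$.
Both sides of this cut are connected, through $\hat0$ and $\hat1$ respectively.
Hence $\gamma$ is a positive circuit.

Put $m=2n$, and let $Q_1,\dots,Q_m$ be the subposets
\[Q_{\ge x_1},\ Q_{\le y_1},\ Q_{\ge x_2},\ \dots,\ Q_{\le y_n}.\]
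Let $F_h$ be the set of edges not contained in $Q_h$.
Since $Q_h$ is an ideal or a filter, some order-preserving function is constant on
$Q_h$ and strictly increasing along all other edges.
So $F_h$ is a face, and $L(Q)_{F_h}=L(Q_h)$.
The cut $J_h=\gamma\setminus F_h$ separates $Q_h\cap I$ from $Q_h\setminus I$.
These sets are connected, through the minimum and the maximum of $Q_h$
respectively.
So $J_h$ is a positive circuit of $L(Q_h)$.

Let $p\lessdot q$ be an edge of $\gamma$.
By the definition of $I$, at most one $y_j$ satisfies $q\le y_j$.
By \eqref{eq:star}, at most one $x_i$ satisfies $x_i\le p$.
If both exist, then $x_i<y_j$.
Thus an edge of $\gamma$ lies in at most two of the sets $J_h$, and two such sets
are cyclically consecutive.
Moreover, if $x_i<y_j$, then a saturated chain from $x_i$ to $y_j$ crosses
$\gamma$.
So we can choose $a_h\in J_h\cap J_{h+1}$ for every $h$.

Put $\gamma_h=J_h\setminus J_{h-1}$, and add to $\gamma_1$ the edges of $\gamma$
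lying in no $J_h$.
These data form a necklace.
By Proposition~\ref{prop:necklace}, $L(Q)^N$ has no window for large $N$.
This is the lattice of the graded subdivision obtained from $Q$ by inserting $N$
elements into each edge of $\gamma$.
Hence (iii) fails.
\end{proof}

\bigskip
\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof2}

Let $G=(V,E)$ be an Eulerian thickening.
For $r\in V$, let $V_1,\dots,V_m$ be the strong components of $G-r$, ordered so
that the edges between them go forward.
Let $G_i$ be obtained from $G$ by identifying all vertices outside $V_i$ with $r$
and discarding loops.
Every cut of $G_i$ is a cut of $G$, so $G_i$ is again an Eulerian thickening of
its underlying digraph.
This splitting is the directed form of the tight cut decomposition; compare
\cite{GT,Wi}.

\begin{lem}\label{lem:product}
If every $L(G_i)$ has a window, then so does $L(G)$.
\end{lem}
\begin{proof}
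Take $\theta=(1,\dots,1)\in\ZZ^{V\setminus\{r\}}$.
Then $x\in U_\theta$ if and only if every vertex reaches $r$ along edges with
$x_e\neq0$.
So $\theta$ is generic, and the maximal cones of $\Sigma_\theta$ are indexed by
the complements of the spanning arborescences directed toward $r$.

This $\theta$ is pulling.
Indeed, let $F\ne E$ be a face.
The maximal cones in $\tau_F$ correspond in the same way to the arborescences of
the contraction $G/F$.
An edge of $G/F$ whose tail is the image of $r$ lies in none of these
arborescences.
The same remarks apply to each $G_i$.

Let $E_0$ be the set of edges with tail $r$, let $E_i$ be the set of edges with
tail in $V_i$, and put $K_i=\ZZ^{V_i}$.
Let $U_i\subset\CC^{E_i}$ be defined by the condition that every vertex of $V_i$
can leave $V_i$ along edges with $x_e\ne0$.
Then $U_\theta=\CC^{E_0}\times\prod_iU_i$, and we are in the setting of
Lemma~\ref{lem:glue}.
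The corresponding open set for $G_i$ is $U_i\times\CC^{B_i}$, where
$B_i\subset E_0\cup\dots\cup E_{i-1}$ is the set of edges entering $V_i$.

Let $W_i\subset K_i$ be a window of $L(G_i)$.
By Proposition~\ref{prop:tilting}(b), every translate $w+W_i$ gives a tilting
bundle on the quotient of $U_i\times\CC^{B_i}$.
By \eqref{eq:cox}, the vanishing of its higher self-extensions gives condition (a)
of Lemma~\ref{lem:glue}.

Its endomorphism ring is multigraded and has finite global dimension.
So every equivariant line bundle on $U_i\times\CC^{B_i}$ is equivariantly
quasi-isomorphic to a bounded complex of sums of bundles $\Oc(g)$, where
$g\in\ZZ^{E_i\cup B_i}$ and $\partial_ig\in w+W_i$.
Apply this to $\Oc(g_0)$ with $g_0\in\ZZ^{E_i}$, restrict to $U_i\times\{0\}$, and
take $(\CC^*)^{B_i}$-invariants.
Only the terms with $g|_{B_i}=0$ survive, and condition (b) follows.
\end{proof}

Call a directed cycle $\gamma$ \emph{inseparable} if it has vertices
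$v_1,\dots,v_n$ in cyclic order, with $n\ge3$, and edges $a_h$ between $v_h$ and
$v_{h+1}$, such that the following holds for every $h$:
\begin{itemize}
\item[] one strong component $S_h$ of $G-v_h$ contains all $v_j$ with $j\ne h$,
and neither $a_{h-1}$ nor $a_h$ has both ends in $S_h$.
\end{itemize}
The vertices of $\gamma$ in $S_h$ form a subpath of the path $\gamma-v_h$.
The existence of an inseparable cycle does not depend on edge multiplicities.

\begin{lem}\label{lem:inseparable}
If $G$ has an inseparable cycle, then conditions {\rm(ii)} and {\rm(iii)} of
Theorem~\ref{thm:main2} both fail for its underlying digraph.
\end{lem}
\begin{proof}
Let $\gamma_h$ be the set of edges of $\gamma$ from $v_h$ to $v_{h+1}$.
Let $F_h$ be the set of edges with both ends in $S_h$.
Then $F_h$ is a face, and $L(G)_{F_h}$ is the lattice of circulations on $G/F_h$.
The set $J_h=\gamma\setminus F_h$ is a directed cycle of $G/F_h$.
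It contains $a_{h-1}$ and $a_h$, and it lies in $\gamma_{h-1}\cup\gamma_h$.
So $L(G)$ has a necklace.
By Proposition~\ref{prop:necklace}, adding many copies of $\gamma$ to $G$ gives an
Eulerian thickening that violates (iii).

Suppose that $T$ is a tree as in (ii).
Every strongly connected subgraph is a connected union of directed cycles, so its
vertices span a subtree of $T$.
Deleting $a_1,\dots,a_n$ splits $\gamma$ into disjoint paths $Z_1,\dots,Z_n$ with
$v_h\in Z_h$, and $S_h$ is disjoint from $Z_h$.
The path of $T$ from $v_i$ to $v_j$ uses only vertices of $\gamma$, and it lies in
$S_h$ for all $h\ne i,j$.
Hence it lies in $Z_i\cup Z_j$.
The three paths joining $v_1,v_2,v_3$ in pairs then have no common vertex, which
is impossible in a tree.
\end{proof}

\begin{lem}\label{lem:lift}
If some $G_i$ has an inseparable cycle, then so does $G$.
\end{lem}
\begin{proof}
Consider an edge of $G$ leaving $V_i$, with head $y$, and an edge entering $V_i$,
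with tail $x$.
Choose directed paths from $y$ to $r$ and from $r$ to $x$.
Since $V_i$ is a strong component of $G-r$, these paths avoid $V_i$ and meet only
at $r$.
Thus walks and cycles of $G_i$ lift to walks and cycles of $G$, through the same
vertices and edges, and all additional vertices lie outside $V_i$.

Lift an inseparable cycle of $G_i$, keeping the same $v_h$ and $a_h$.
If $v_h=r$, then $S_h=V_i$ in both digraphs.
Suppose that $v_h\in V_i$.
By lifting walks, we see that the $v_j$ with $j\ne h$ lie in one strong component
of $G-v_h$.
The image of this component in $G_i$ is strongly connected and avoids $v_h$, so it
lies in $S_h$.
Hence this component contains both ends of neither $a_{h-1}$ nor $a_h$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)} $\Leftrightarrow$ {\rm(iii)} in
Theorem~\ref{thm:main2}]
Since $D$ is strongly connected, it has Eulerian thickenings.
By Lemma~\ref{lem:inseparable}, it suffices to show the following: if an Eulerian
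thickening $G$ has no inseparable cycle, then it has a tree as in (ii), and $L(G)$
has a window.
We use induction on $|V|$.
For $|V|=2$ the tree is a single edge, and Proposition~\ref{prop:box} applies with
$m=1$.

Let $|V|\ge3$, and suppose first that $G-r$ is strongly connected for every $r$.
Then $G$ has a directed cycle of length at least three, since otherwise it would
be a bidirected tree and would have a cut vertex.
This cycle, with all its vertices taken as the $v_h$, is inseparable.
This contradicts our assumption.

So for some $r$, the digraph $G-r$ has at least two strong components.
The $G_i$ then have fewer vertices than $G$, and they have no inseparable cycle by
Lemma~\ref{lem:lift}.
By induction and Lemma~\ref{lem:product}, $L(G)$ has a window.

Finally, glue the trees of the $G_i$ at $r$.
A directed cycle avoiding $r$ is a cycle of one $G_i$.
A directed cycle through $r$ meets each $V_i\cup\{r\}$ either in $\{r\}$ or in the
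vertex set of a cycle of $G_i$ through $r$.
In both cases its vertices span a subtree.
\end{proof}

\begin{rmk}\label{rmk:limits}
The word ``every'' in condition (iii) of Theorem~\ref{thm:main2} cannot be
replaced by ``some''.
A bicycle with all multiplicities one gives a quasi-symmetric action, so its ring
has a splitting NCCR by \cite{SV1}.
Our proof shows that this is lost after adding many copies of one of its two long
directed cycles.

Our obstruction concerns only modules of rank one.
It shows that a construction of NCCRs for all Gorenstein Hibi rings has to use
indecomposable modules of higher rank, already for $\widehat{C_3}$.
By Proposition~\ref{prop:tilting}(a), it also shows that no projective toric
crepant resolution of the excluded rings has a tilting bundle that is a sum of
line bundles.
\end{rmk}

\bigskip
\appendix
\section{A direct proof for the crowns}\label{sec:app}

We verify the statements of Example~\ref{ex:crown} without using
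Section~\ref{sec:obstruction}.

\begin{prop}
For every $n\ge3$, the ring $R(\widehat{C_n})$ has no splitting NCCR.
\end{prop}
\begin{proof}
The Hasse diagram of $\widehat{C_n}$ embeds in the sphere with $2n$ quadrilateral
regions, bounded by the intervals $[\hat0,y_j]$ and $[x_i,\hat1]$.
Its planar dual is the digraph $G$ on $\ZZ/2n\ZZ$ with edges $i\to i+1$ and
$i\to i+2$, and $L(\widehat{C_n})=L(G)$.
As seen in the proof of Lemma~\ref{lem:product}, $\vol(L(G))$ is the number of
spanning arborescences with a given root.
By the matrix-tree theorem, this number is
\[\frac1{2n}\prod_{\zeta}(2-\zeta-\zeta^2)=\prod_\zeta(2+\zeta)=\frac{4^n-1}{3},\]
where $\zeta$ runs over the $2n$th roots of unity other than $1$.

The class group is $\{c\in\ZZ^{2n}:\sum_ic_i=0\}$, with one coordinate for each
region.
The map $c\mapsto c_i$ is the localization at the face consisting of all edges
outside the corresponding interval.
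The ring of that interval is $\CC[a,b,u,v]/(ab-uv)$, whose MCM modules of rank one
have classes $-1,0,1$.
By Lemma~\ref{lem:local}, each $c_i$ takes at most two consecutive values on a
window $W$.
Thus a translate of $W$ consists of $0/1$-vectors with a fixed sum, and
$|W|\le\binom{2n}{n}$.

For $n=3$ we have $\binom{6}{3}=20<21$.
Since $\binom{2n}{n}/4^n$ decreases with $n$ while $(1-4^{-n})/3$ increases, we
get $\binom{2n}{n}<(4^n-1)/3$ for all $n\ge3$.
This contradicts Proposition~\ref{prop:tilting}(c).
\end{proof}

\end{document}
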